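\documentclass[twoside]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LC}{\mathcal{L}_C}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\Lh}{\widehat{L}}
\newcommand{\Uh}{\widehat{U}}
\newcommand{\pair}[2]{\langle\!\langle #1,\,#2\rangle\!\rangle}
\renewcommand{\Re}{\mathrm{Re}\,}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A DIRECT PROOF OF THE SUB-POISSONIAN BOUND FOR A MODEL WITH
COMPETITION IN~SPATIAL~ECOLOGY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Finkelshtein, Kondratiev and Kutoviy proved that, for large mortality
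and competition, the correlation functions of the
Bolker--Dieckmann--Law--Pacala model keep a sub-Poissonian bound at all
times. We derive this theorem from one pointwise inequality and a
geometric series, without any use of semigroup theory.
\end{abstract}

{\small {\bf AMS subject classification.} 60K35; 82C22; 92D40}

\section{Introduction}

Individual based models describe a population through the births and
deaths of its members. Offspring appear near their parents, so a
population of independent individuals tends to form dense clusters. A
basic question about such models is whether a local interaction can
prevent this.

We consider the model of Bolker and Pacala \cite{BP97} and of Dieckmann
and Law \cite{DL00} (the BDLP model). Its individuals are points of
$\R^d$. Each of them sends out offspring according to a dispersal
kernel, and dies at a rate which is the sum of a constant mortality and
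a term due to competition with the others. The correlation functions of
the population obey an infinite linear hierarchy, in which the equation
of order $n$ involves the orders $n-1$, $n$ and $n+1$, with coefficients
that are unbounded in $n$. The main theorem of Finkelshtein, Kondratiev
and Kutoviy \cite[Theorem~5.1]{FKK09} says that, for large mortality and
competition, this hierarchy has a global solution which preserves the
sub-Poissonian bound $|k^{(n)}|\leq\mathrm{const}\cdot C^n$.

The proofs known to us are indirect. They construct a semigroup in a
predual space of $L^1$ type and then pass to its adjoint. In
\cite{FKK09} the diagonal part of the predual operator is shown to be
sectorial, the three other parts are estimated by means of the Minlos
lemma, and Kato's perturbation theorem for holomorphic semigroups is
applied. The return to correlation functions follows \cite{KKM08}. This
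scheme was extended to general birth and death rates in \cite{FKK12}.
The shortest version that we know is due to Friesen and Kutoviy
\cite[Theorem~3.1]{FK16}. It rests on the perturbation theorems of
Thieme and Voigt \cite{TV06} and of Arendt and Rhandi \cite{AR91} for
positive semigroups. It raises the admissible relative bound from $1/2$
to any number below $1$, and shows that the semigroup is contractive.

Our purpose is to show that the theorem needs none of this machinery. We
solve the diagonal part of the hierarchy separately at each
configuration, where it is a scalar equation with some decay rate $D$.
The remaining terms are at most $qD$ times the norm of the unknown
function, with $q<1$, and $\int_0^t De^{-sD}ds\leq1$ whatever $D$ and
$t$ are. Hence variation of constants gives a strict contraction on the
whole time axis at once. The same estimate holds for complex times, and
Cauchy's inequalities then make the solution differentiable in norm. The
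proof, which is all in Section~\ref{s:evol}, uses no $L^1$ estimates, no
resolvents, and no generation or perturbation theorem. It covers the
range of parameters of \cite{FK16} and gives the same contraction bound.
Section~\ref{s:semigroup} is a supplement. There we recover the
semigroup of \cite{FKK09} and check that its adjoint gives our solution.

The ingredients are not new. The iteration is the one used by Feller
\cite{Fe40} for the backward equation of a jump process, and by Preston
\cite{Pr75} for finite spatial birth-and-death systems. Here it is
applied to the hierarchy of the infinite system, whose ``jump kernel''
has both signs. The pointwise inequality is essentially the one used in
\cite[Section~6]{FKK09} for the \emph{stationary} equation. What we add
is the observation that it also settles the evolution problem.

Iterative solutions of the BDLP hierarchy have also been constructed in
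scales of Banach spaces, for bounded kernels. In \cite{FKKK15} a
sun-dual semigroup is combined with Ovsyannikov's method, which gives a
solution on a bounded time interval in a larger space. Kondratiev and
Kozitsky \cite{KK15} obtain a global evolution of sub-Poissonian states
for any mortality, with a constant $C$ that is allowed to increase.
These works treat parameters that are outside the scope of this paper.

\section{Basic facts and notation}

Let $\Ga_0$ be the set of all finite subsets of $\R^d$, and let $|\eta|$
be the cardinality of $\eta\in\Ga_0$. We write $x$ for $\{x\}$. A Borel
function $k$ on $\Ga_0$ is a sequence of symmetric Borel functions
$k^{(n)}(x_1,\ldots,x_n)=k(\{x_1,\ldots,x_n\})$ of $n\geq0$ distinct
points. The Lebesgue--Poisson measure $\la$ is defined by
\[
\int_{\Ga_0}k\,d\la=k(\emptyset)+\sum_{n\geq1}\frac1{n!}
\int_{(\R^d)^n}k^{(n)}(x_1,\ldots,x_n)\,dx_1\ldots dx_n,\qquad k\geq0.
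\]

Fix $C>0$. We denote by $\K_C$ and $\LC$ the Banach spaces of complex
Borel functions on $\Ga_0$, taken modulo $\la$-null sets, with the norms
\[
\|k\|:=\esssup_{\eta\in\Ga_0}C^{-|\eta|}|k(\eta)|,\qquad
\|G\|_C:=\int_{\Ga_0}|G(\eta)|\,C^{|\eta|}\la(d\eta),
\]
respectively. Thus $k\in\K_C$ is the sub-Poissonian bound. We put
$\pair{G}{k}:=\int Gk\,d\la$. Weak$^*$ convergence in $\K_C$ means
convergence of this integral for each $G\in\LC$.

\section{The model and its hierarchy}

Let $m,\varkappa^+,\varkappa^->0$, and let $a^\pm:\R^d\to[0,\infty)$ be
even Borel functions with integral $1$. They need not be bounded. The
BDLP model has the heuristic generator
\begin{align*}
(LF)(\ga)&=\sum_{x\in\ga}\Bigl(m+\varkappa^-\sum_{y\in\ga\setminus x}
a^-(x-y)\Bigr)\bigl[F(\ga\setminus x)-F(\ga)\bigr]\\
&\quad+\varkappa^+\sum_{y\in\ga}\int_{\R^d}a^+(x-y)
\bigl[F(\ga\cup x)-F(\ga)\bigr]dx,
\end{align*}
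where $\ga\subset\R^d$ is locally finite. Here $m$ is the mortality,
$a^-$ is the competition kernel and $a^+$ is the dispersal kernel. For
$\eta\in\Ga_0$ we set
\[
E^{\pm}(\eta):=\sum_{x\in\eta}\sum_{y\in\eta\setminus x}a^\pm(x-y),
\qquad D(\eta):=m|\eta|+\varkappa^-E^-(\eta).
\]
The hierarchy for the correlation functions, as stated in
\cite[Section~5]{FKK09}, is the Cauchy problem
\begin{equation}\label{hier}
\frac{dk_t}{dt}=\Lh^*k_t:=-Dk_t+Bk_t,\qquad k_t\bigm|_{t=0}=k_0,
\end{equation}
where
\begin{align}
(Bk)(\eta)&:=\varkappa^+\sum_{x\in\eta}\sum_{y\in\eta\setminus x}
a^+(x-y)\,k(\eta\setminus x)\notag\\
&\quad+\varkappa^+\sum_{y\in\eta}\int_{\R^d}a^+(x-y)\,
k((\eta\setminus y)\cup x)\,dx\label{B}\\
&\quad-\varkappa^-\sum_{y\in\eta}\int_{\R^d}a^-(x-y)\,
k(\eta\cup x)\,dx.\notag
\end{align}
By Fubini's theorem, changing $k$ on a $\la$-null set changes $Bk$ only
on a $\la$-null set.

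By a \emph{solution of \eqref{hier} in $\K_C$} we mean a locally bounded
map $[0,\infty)\ni t\mapsto k_t\in\K_C$ with two properties. For $t>0$
it is differentiable in the norm of $\K_C$, with derivative $\Lh^*k_t$.
As $t\downarrow0$, it converges weakly$^*$ to $k_0$. We shall see in
Section~\ref{s:further} that convergence in norm at $t=0$ cannot be
required.

The assumptions of \cite[Theorem~5.1]{FKK09} are
\begin{equation}\label{FKK}
C\varkappa^-a^-\geq2\varkappa^+a^+,\qquad
m>2(\varkappa^-C+\varkappa^+).
\end{equation}
(If the first inequality holds only almost everywhere, put $a^+=0$ where
it fails. This does not affect \eqref{hier} as an equation in $\K_C$.)
We only need that, for some $q\in(0,1)$,
\begin{equation}\label{H}
\frac{\varkappa^+}{C}E^+(\eta)+(\varkappa^++\varkappa^-C)|\eta|
\leq qD(\eta),\qquad\eta\in\Ga_0.
\end{equation}
Under \eqref{FKK} the two terms on the left are at most
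$\frac12\varkappa^-E^-(\eta)$ and $\frac12m|\eta|$, so \eqref{H} holds
with $q=\frac12$.

The result to be proved, Theorem~\ref{main}, reads in words as follows.

{\em If the death rate $D$ dominates the other terms of the hierarchy,
then the initial sub-Poissonian bound holds at all times, with the same
constants.}

\section{Evolution of correlation functions}\label{s:evol}

The form of the operator $B$ is used through the following inequality.

\begin{lemma}\label{lemB}
Assume \eqref{H}. If $k$ is a Borel function and
$|k(\xi)|\leq MC^{|\xi|}$ for all $\xi\neq\emptyset$, then
\[
|(Bk)(\eta)|\leq qD(\eta)\,MC^{|\eta|},\qquad\eta\in\Ga_0.
\]
\end{lemma}

\begin{proof}
The three terms of \eqref{B} evaluate $k$ at nonempty configurations of
$|\eta|-1$, $|\eta|$ and $|\eta|+1$ points; the first term is absent if
$|\eta|\leq1$. Since $a^\pm$ have integral $1$, these terms are bounded
by $MC^{|\eta|}$ times $\varkappa^+E^+(\eta)/C$, $\varkappa^+|\eta|$ and
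$\varkappa^-C|\eta|$, respectively. Add them and use \eqref{H}.
\end{proof}

\begin{theorem}\label{main}
Assume \eqref{FKK} or, more generally, \eqref{H}. Then for every
$k_0\in\K_C$ the problem \eqref{hier} has a solution in $\K_C$ such that
\[
\|k_t\|\leq\|k_0\|,\qquad t\geq0.
\]
This solution is real if $k_0$ is real.
\end{theorem}

\begin{proof}
Choose a version of $k_0$ with $|k_0(\eta)|\leq\|k_0\|C^{|\eta|}$ for
all $\eta$. Fix $\omega\in(0,\frac\pi2)$ so small that
$\theta:=q/\cos\omega<1$, and let
$S:=\{re^{i\varphi}: r\geq0,\ |\varphi|\leq\omega\}$. Let $X$ be the
space of all Borel functions $(t,\eta)\mapsto u_t(\eta)$ on
$S\times\Ga_0$ which, for each $\eta$, are continuous on $S$ and
holomorphic in its interior, and for which
\[
\|u\|_X:=\sup_{t\in S,\ \eta\in\Ga_0}C^{-|\eta|}|u_t(\eta)|<\infty.
\]
These properties survive uniform limits, so $X$ is a Banach space. It
contains the function $f_t(\eta):=e^{-tD(\eta)}k_0(\eta)$. For $u\in X$
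put
\[
(Vu)_t(\eta):=\int_0^te^{-(t-s)D(\eta)}(Bu_s)(\eta)\,ds,
\]
where the integral is taken along the segment from $0$ to $t$. For fixed
$\eta$, the integrands in \eqref{B} with $k=u_s$ are dominated by
constant multiples of $a^\pm(\cdot-y)$, uniformly in $s$. Hence
$s\mapsto(Bu_s)(\eta)$ is continuous on $S$ and holomorphic in its
interior, and so is $t\mapsto(Vu)_t(\eta)$. The function $Vu$ is Borel
by Fubini's theorem.

For $t=|t|e^{i\varphi}\in S$, the substitution $t-s=re^{i\varphi}$ and
Lemma~\ref{lemB} give
\begin{equation}\label{key}
\begin{split}
C^{-|\eta|}|(Vu)_t(\eta)|
&\leq q\|u\|_X\int_0^{|t|}D(\eta)\,e^{-rD(\eta)\cos\varphi}\,dr\\
&\leq\bigl(1-e^{-D(\eta)\Re t}\bigr)\,\theta\|u\|_X.
\end{split}
\end{equation}
Thus $V$ is an operator on $X$ of norm at most $\theta<1$. Consequently
\[
k:=f+Vf+V^2f+\ldots
\]
belongs to $X$ and satisfies $k=f+Vk$. If $k_0$ is real, each term of
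the series is real for $t\geq0$. With $p:=e^{-D(\eta)\Re t}\in(0,1]$,
the estimate \eqref{key} yields
\begin{equation}\label{convex}
C^{-|\eta|}|k_t(\eta)|\leq p\,\|k_0\|+(1-p)\,\theta\|k\|_X.
\end{equation}
Therefore $\|k\|_X\leq\max\{\|k_0\|,\theta\|k\|_X\}$, and so
$\|k\|_X\leq\|k_0\|$.

It remains to check that $k$ is a solution. The identity $k=f+Vk$ reads
\[
e^{tD(\eta)}k_t(\eta)=k_0(\eta)+\int_0^te^{sD(\eta)}(Bk_s)(\eta)\,ds.
\]
So for every $\eta$ we have $\partial_tk_t(\eta)=(\Lh^*k_t)(\eta)$, and
$k_t(\eta)\to k_0(\eta)$ as $t\downarrow0$. By dominated convergence,
$k_t\to k_0$ weakly$^*$. Finally, let $t>0$. The disc with centre $t$
and radius $\rho:=t\sin\omega$ lies in $S$. By Cauchy's inequalities,
the Borel functions $b_j(\eta):=\partial_t^jk_t(\eta)/j!$ satisfy
$|b_j(\eta)|\leq\rho^{-j}\|k_0\|C^{|\eta|}$. Hence the Taylor series
$k_{t+h}=\sum_{j\geq0}b_jh^j$ converges in the norm of $\K_C$ for
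$|h|<\rho$. In particular, $k_t$ is differentiable in this norm, with
derivative $b_1=\Lh^*k_t$.
\end{proof}

\begin{remark}
Complex times serve only to obtain differentiability in norm. With
$S=[0,\infty)$ and $\theta=q$, the same argument gives the bound and
solves \eqref{hier} at every $\eta$.
\end{remark}

\section{The predual semigroup}\label{s:semigroup}

Nothing in this section is needed for Theorem~\ref{main}. We show here
that the solution is unique and coincides with the one in \cite{FKK09},
and on the way we reprove the auxiliary result
\cite[Theorem~4.6]{FKK09}. That result concerns the symbol $\Lh=-D+A$ of
the generator $L$, on the domain $\D:=\{G\in\LC: DG\in\LC\}$, where
\begin{align*}
(AG)(\eta)&:=\varkappa^+\sum_{y\in\eta}\int_{\R^d}a^+(x-y)\,
G(\eta\cup x)\,dx\\
&\quad+\varkappa^+\sum_{y\in\eta}\int_{\R^d}a^+(x-y)\,
G((\eta\setminus y)\cup x)\,dx\\
&\quad-\varkappa^-\sum_{y\in\eta}\sum_{x\in\eta\setminus y}a^-(x-y)\,
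G(\eta\setminus y).
\end{align*}
The domain is dense, because $G\mathbf{1}_{\{D\leq n\}}\to G$ for every
$G\in\LC$.

\begin{lemma}\label{lemA}
Assume \eqref{H}. For $G\in\D$ and $k\in\K_C$,
\[
\|AG\|_C\leq q\|DG\|_C,\qquad\pair{\Lh G}{k}=\pair{G}{\Lh^*k}.
\]
\end{lemma}

\begin{proof}
By symmetry and the equality $n/n!=1/(n-1)!$, for Borel $h\geq0$,
\begin{equation}\label{mecke}
\int_{\Ga_0}\sum_{x\in\eta}h(x,\eta\setminus x)\,\la(d\eta)
=\int_{\Ga_0}\int_{\R^d}h(x,\eta)\,dx\,\la(d\eta).
\end{equation}
Write $A=A_1+A_2-A_3$ and $B=B_1+B_2-B_3$, with the terms in the
displayed order, and first let $G,k\geq0$. Then
$\pair{A_jG}{k}=\pair{G}{B_jk}$. For $j=1,3$ this is one application of
\eqref{mecke}, the kernels being even. For $j=2$, \eqref{mecke} turns
both sides into
\[
\varkappa^+\int_{\Ga_0}\int_{\R^d}\int_{\R^d}a^+(x-y)\,G(\eta\cup x)\,
k(\eta\cup y)\,dx\,dy\,\la(d\eta).
\]
Apply these identities to $|G|$ and $C^{|\cdot|}$. By \eqref{H},
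$\sum_j\bigl\|A_j|G|\bigr\|_C\leq q\|DG\|_C$. This proves the
inequality. It also shows that all the integrals converge absolutely for
$G\in\D$ and $k\in\K_C$, so the identities extend by linearity.
\end{proof}

We use the standard criterion for holomorphic semigroups
\cite[Section~II.4.a]{EN00}: \emph{let $T$ be a densely defined operator
in a Banach space and $0<\omega_0\leq\frac\pi2$. Suppose that, for each
$\omega\in(0,\omega_0)$, the operators $\zeta(\zeta-T)^{-1}$ exist and
are uniformly bounded for $\zeta\neq0$,
$|\arg\zeta|\leq\frac\pi2+\omega$. Then $T$ generates a strongly
continuous semigroup which is holomorphic in the sector
$|\arg t|<\omega_0$.}

\begin{theorem}\label{semigroup}
Assume \eqref{H}. Then $(\Lh,\D)$ generates a semigroup $\Uh_t$ in $\LC$
which is holomorphic for $|\arg t|<\arccos q$. Every solution of
\eqref{hier} in $\K_C$ equals $\Uh_t^*k_0$. In particular, the solution
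is unique.
\end{theorem}

\begin{proof}
We use the usual Neumann series; compare \cite[Lemma~3.4]{FKK12}. Let
$0<\omega<\arccos q$, $\zeta\neq0$ and
$|\arg\zeta|\leq\frac\pi2+\omega$. Then
\[
|\zeta+D|^2\geq|\zeta|^2+D^2-2|\zeta|D\sin\omega
\geq\max\{|\zeta|,D\}^2\cos^2\omega.
\]
So $\zeta+D$ maps $\D$ bijectively onto $\LC$, and Lemma~\ref{lemA}
gives $\|A(\zeta+D)^{-1}\|\leq q/\cos\omega<1$. Hence
$\zeta-\Lh=\bigl(1-A(\zeta+D)^{-1}\bigr)(\zeta+D)$ is invertible, with
$\|\zeta(\zeta-\Lh)^{-1}\|\leq(\cos\omega-q)^{-1}$, and the criterion
applies.

Now let $k_t$ be a solution, $G\in\D$ and $t>0$. The function
$s\mapsto\pair{\Uh_{t-s}G}{k_s}$ is continuous on $[0,t]$. By
Lemma~\ref{lemA}, its derivative vanishes on $(0,t)$. Thus
$\pair{G}{k_t}=\pair{\Uh_tG}{k_0}$ for all $G$ in the dense set $\D$.
\end{proof}

\section{Further consequences}\label{s:further}

The estimate \eqref{convex} shows why the initial condition is taken in
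the weak$^*$ sense. Start from the Poisson correlation function
$k_0(\eta)=C^{|\eta|}$, and fix $t>0$. Then
\[
C^{-|\eta|}|k_0(\eta)-k_t(\eta)|\geq(1-\theta)
\bigl(1-e^{-mt|\eta|}\bigr).
\]
Letting $|\eta|\to\infty$, we get $\|k_t-k_0\|\geq1-\theta$. Since the
solution is unique, no solution with this initial value is continuous in
norm at $t=0$.

The construction also gives the decay of the correlation functions,
which was anticipated at the end of \cite[Section~5]{FKK09}; for bounded
kernels, estimates of this kind are proved in \cite{KK15}. Under
\eqref{H}, with $\delta:=(1-q)m$,
\begin{equation}\label{decay}
|k_t(\eta)|\leq e^{-\delta t}\|k_0\|C^{|\eta|},\qquad
t\geq0,\quad\eta\neq\emptyset.
\end{equation}
Indeed, suppose that $u\in X$ satisfies this bound, and let
$\eta\neq\emptyset$. Then $D=D(\eta)\geq m$, so $qD\leq D-\delta$. By
Lemma~\ref{lemB}, $|(f+Vu)_t(\eta)|$ is at most $\|k_0\|C^{|\eta|}$
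times
\[
e^{-tD}+(D-\delta)\int_0^te^{-(t-s)D}e^{-\delta s}\,ds=e^{-\delta t}.
\]
Starting from $u=0$, we obtain the bound for all partial sums of the
series for $k$, and \eqref{decay} follows.

As in \cite[Theorem~5.1]{FKK09}, the initial value here is an arbitrary
element of $\K_C$. Whether $k_t$ is the correlation function of a
probability measure when $k_0$ is one is a separate question, which we
have not considered. For results on it, see \cite{FK16,KK15}.

\end{document}
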